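\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Pb}{\overline{\Phi}}

\begin{document}

\title{{\bf Gaussian needles and the exact tail bound \\ for semi-log-convex functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eldan and Lee discovered that Markov's inequality in Gaussian space can be improved for
functions $f$ with $\nabla^2\log f\succeq-\beta\,\Id$. We find the best possible
improvement. For every dimension $n$, every $\beta>0$ and every $\alpha>1$, we compute the
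maximum of $\gamma_n(f\ge\alpha\int f\,d\gamma_n)$ over this class. It does not depend on $n$,
and it is attained by an explicit function for which the level set is a half-space.

For the Ornstein--Uhlenbeck semigroup $\{U_t\}$, we show that the optimal tail bound is the same
in all dimensions, and that as $\alpha\to\infty$,
\[
\sup_{f\ge0}\ \gamma_n\Big(U_tf>\alpha\int f\,d\gamma_n\Big)
=\frac{1+o(1)}{2\alpha\sqrt{\pi(1-e^{-2t})\log\alpha}}\,.
\]
This gives the sharp asymptotic constant in the Gaussian case of Talagrand's convolution conjecture.
\end{abstract}

\section{Introduction}

Write $\gamma_n$ for the standard Gaussian measure on $\RR^n$ and $\|f\|_1=\int|f|\,d\gamma_n$.
We denote the density of $\gamma_1$ by $\varphi$ and its distribution function by $\Phi$, and we put
$\Pb=1-\Phi$. The Ornstein--Uhlenbeck semigroup acts on $L^1(\gamma_n)$ by
\[
U_tf(x)=\E f\big(e^{-t}x+\sqrt{1-e^{-2t}}\,Z\big),\qquad Z\sim\gamma_n .
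\]
When $f$ is only integrable, hypercontractivity gives no information about $U_tf$. What
smoothing remains is measured by
\[
\Psi_{t,n}(\alpha)=\sup\Big\{\gamma_n\big(U_tf>\alpha\|f\|_1\big):\ f\ge0,\ 0<\|f\|_1<\infty\Big\},
\qquad \alpha>1 .
\]
Markov's inequality gives $\Psi_{t,n}(\alpha)\le1/\alpha$. The Gaussian case of Talagrand's
convolution conjecture \cite{T89} asks whether $\alpha\Psi_{t,n}(\alpha)\to0$ uniformly in $n$.

Ball, Barthe, Bednorz, Oleszkiewicz and Wolff \cite{BBBOW13} proved the decay for each fixed $n$.
Eldan and Lee \cite{EL18} settled the question with the bound
$\alpha\Psi_{t,n}(\alpha)\le C(t)\sqrt{\log\log\alpha/\log\alpha}$, and Lehec \cite{Lehec16}
removed the iterated logarithm. The best estimate known to us is the recent one of Shaposhnikov \cite{Sha26}:
\begin{equation}\label{eq:sha}
\Psi_{t,n}(\alpha)\le\frac{1}{\alpha\sqrt{2(1-e^{-2t})\log\alpha}}\,.
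\end{equation}
We show that the dimension plays no role at all, and we determine $\Psi_{t,n}(\alpha)$ up to a
relative error that is a negative power of $\alpha$.

\begin{theorem}\label{thm:ou}
Let $n\ge1$, $t>0$, $\alpha>1$ and $\sigma=\sqrt{1-e^{-2t}}$.
\begin{enumerate}
\item[(i)] $\Psi_{t,n}(\alpha)=\Psi_{t,1}(\alpha)\le \big(2\sigma\alpha\sqrt{\log\alpha}\,\big)^{-1}$.
\item[(ii)] If $\sigma\alpha>1$, then
\[
\Big(1-(\sigma\alpha)^{-4e^{2t}(e^{2t}-1)}\Big)\,\Pb\big(\sqrt{2\log(\sigma\alpha)}\,\big)
\ \le\ \Psi_{t,n}(\alpha)\ \le\ \Pb\big(\sqrt{2\log(\sigma\alpha)}\,\big).
\]
\end{enumerate}
In particular, $\Psi_{t,n}(\alpha)\sim\big(2\sigma\alpha\sqrt{\pi\log\alpha}\,\big)^{-1}$ as $\alpha\to\infty$.
\end{theorem}

Thus \eqref{eq:sha} is improved for every $\alpha$, and asymptotically it is improved by the factor
$\sqrt{2\pi}$, which is best possible. We do not obtain a closed formula for $\Psi_{t,1}(\alpha)$.
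For the more general inequality that forms the main theorem of \cite{EL18}, we do obtain the exact answer.

\subsection{Semi-log-convexity and the exact tail bound}

Following \cite{EL18}, call $f:\RR^n\to(0,\infty)$ {\em $\beta$-semi-log-convex} if
$\log f(x)+\frac\beta2\|x\|^2$ is a convex function of $x$. Eldan and Lee proved that for such $f$,
if $\beta\ge1$ and $\alpha\ge e^3$, then
\[
\gamma_n\big(f>\alpha\|f\|_1\big)\le\frac C\alpha\sqrt{\frac{\beta\log\log\alpha}{\log\alpha}}\,.
\]
Lehec \cite{Lehec16} replaced the right-hand side by $C\max(1,\beta)/(\alpha\sqrt{\log\alpha})$.

Fix $\beta>0$ and write $\sigma=(1+\beta)^{-1/2}$. Our extremal functions consist of a Gaussian bump
followed by a plateau. For $r\le b$, let
\[
f_{r,b}(x)=\begin{cases}\exp\big(\frac\beta2(x-r)(b-x)\big),&x\le b,\\[2pt] 1,&x\ge b.\end{cases}
\]
The derivative of $\log f_{r,b}$ does not jump downward at $b$, so $f_{r,b}$ is
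$\beta$-semi-log-convex. Moreover $\{f_{r,b}\ge1\}=[r,\infty)$. Define $J_\beta:[0,1]\to[0,1]$ by
$J_\beta(0)=0$, $J_\beta(1)=1$ and
\begin{equation}\label{eq:J}
J_\beta\big(\Pb(r)\big)=\min_{b\ge r}\int f_{r,b}\,d\gamma_1,\qquad r\in\RR .
\end{equation}
The minimization can be carried out explicitly. We do the computation in the appendix.

\begin{lemma}\label{lem:profile}
The function $J_\beta$ is an increasing homeomorphism of $[0,1]$, and on $(0,1)$ it is smooth with
$J_\beta'>0$. For $z\in\RR$, put $m=\varphi(z)/\Phi(z)$ and
\[
r=\sigma\Big(\tfrac\beta2(z-m)-m\Big),\qquad b=\sigma\Big(\tfrac\beta2(z-m)+z\Big).
\]
Then $z\mapsto r$ is a bijection of $\RR$, the minimum in \eqref{eq:J} is attained at this $b$, and
\[
J_\beta\big(\Pb(r)\big)=\Pb(b)+\frac{\sigma\varphi(b)}{m}\,.
\]
\end{lemma}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $n\ge1$ and $\beta>0$, and let $f\in L^1(\gamma_n)$ be $\beta$-semi-log-convex. Then for every $\alpha>1$,
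\begin{equation}\label{eq:main}
\gamma_n\big(f\ge\alpha\|f\|_1\big)\le J_\beta^{-1}(1/\alpha).
\end{equation}
Equality holds for $f(x)=f_{r,b}(x_1)$, where $\Pb(r)=J_\beta^{-1}(1/\alpha)$ and $b$ is the minimizer in \eqref{eq:J}.
\end{theorem}

Since $J_\beta^{-1}$ is continuous, the bound is also optimal for the sets $\{f>\alpha\|f\|_1\}$.
One can read \eqref{eq:main} as an isoperimetric statement: among sets of a given Gaussian measure,
a half-space is the cheapest one on which to keep a $\beta$-semi-log-convex function at least $1$.
The following consequences are easier to apply.

\begin{corollary}\label{cor:simple}
For $f$ as in Theorem~\ref{thm:main},
\begin{align}
\gamma_n\big(f\ge\alpha\|f\|_1\big)&\le\Pb\Big(\sqrt{2\log\alpha-\log(1+\beta)}\Big)
&&\text{for }\alpha\ge\sqrt{1+\beta},\label{eq:cor1}\\
\gamma_n\big(f\ge\alpha\|f\|_1\big)&\le\frac1{2\alpha}\sqrt{\frac{1+\beta}{\log\alpha}}
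&&\text{for }\alpha>1.\label{eq:cor2}
\end{align}
\end{corollary}

The link with the semigroup is a standard fact, also used in \cite{EL18,Lehec16}. Its proof is recalled in the appendix.

\begin{lemma}\label{lem:hessian}
Let $t>0$, and let $f\ge0$ satisfy $0<\|f\|_1<\infty$. Then $U_tf$ is $\beta$-semi-log-convex with
$\beta=1/(e^{2t}-1)$. For this $\beta$ one has $(1+\beta)^{-1/2}=\sqrt{1-e^{-2t}}$.
\end{lemma}

\medskip\noindent
{\bf Gaussian needles.}
The dimension is removed by a localization lemma in which the needles are themselves Gaussian
measures, of variance at most one. Throughout, $\zeta$ denotes a standard Gaussian variable on $\RR$.

\begin{lemma}\label{lem:needle}
Let $f:\RR^n\to[0,\infty)$ be continuous and $\gamma_n$-integrable, let $O\subseteq\RR^n$ be open,
and let $\delta>0$. There exist $a,u\in\RR^n$ with $\|u\|\le1$ such that
\[
\E f(a+\zeta u)\le\|f\|_1+\delta\qquad\text{and}\qquad\pr(a+\zeta u\in O)\ge\gamma_n(O)-\delta .
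\]
\end{lemma}

The classical localization of Lov\'asz and Simonovits \cite{LS93} would not serve here. Its needles may
be supported on very short segments, and on these no improvement over Markov's inequality holds.

\medskip\noindent
{\bf Related work.}
The result closest to Theorem~\ref{thm:main} is due to Gozlan, Madiman, Roberto and Samson \cite{GMRS19},
who report that it was found independently by van Handel. Using Ehrhard's inequality, they obtain the sharp
bound $\Pb(\sqrt{2\log\alpha})$ for log-convex $f$, which is the limit of \eqref{eq:cor1} as $\beta\to0$.
They also observe that a bound of the form \eqref{eq:cor1} would follow if the monotone Gaussian
rearrangement of $\log f$ were semi-convex. They then explain, following van Handel, that local minima of $f$
destroy this property. We use neither rearrangement nor Ehrhard's inequality.

The idea behind Lemma~\ref{lem:needle} comes from Eldan's stochastic localization \cite{Eldan13}.
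Eldan, Koehler and Zeitouni \cite{EKZ22} run that process orthogonally to one direction, chosen so that the mean of a
test function is almost conserved, and thereby decompose an Ising model into models of rank one.
Klartag \cite{Klartag18} had earlier used a constrained localization to decompose the Gaussian measure into
Gaussian measures on affine subspaces. Lemma~\ref{lem:needle} is a Gaussian counterpart of the decomposition in
\cite{EKZ22}, and we prove it by a minimum principle in place of a stochastic process.
The new ingredients are its application to the present problem and the solution of the resulting problem on the line.

Talagrand's original conjecture concerns the discrete cube. It was recently proved by Lu, Guo and Fang \cite{LGF26},
building on work of Chen \cite{Chen25} and of Xiang and Zhang \cite{XZ26}; another proof is in \cite{Sha26}.
We do not address the sharp constant on the cube.

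\section{Needles and the reduction to the line}

\subsection{Overview and proof sketch}

A standard Gaussian variable $\zeta$ is very close in law to $\pm\eta+\sqrt{1-\eta^2}\,\zeta$, where the
sign is random and $\eta$ is small. So we may trade a little variance for a small random shift.
On average this changes no integral, up to errors of higher order. If two directions are available, we can
choose the shift so that the measure of a given set is preserved for each sign separately.
Hence variance can be removed at no cost until a single direction is left. This is Lemma~\ref{lem:needle}.
Semi-log-convexity passes to the needle, so the Main Theorem reduces to the case $n=1$.

On the line, we suppose that the inequality fails and take a function that violates it the most.
The same trade is then useful again, because removing variance amounts to stretching the function.
A stretched function has slack in the convexity constraint, and the slack can be spent on lowering its integral.
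If the function has a valley, the parts on either side can be moved independently, and they play the
role of the two directions. The extremal function therefore has no valley, and its level set is an interval.
First-order conditions rule out bounded intervals, and for half-lines the inequality holds by the definition of $J_\beta$.

\subsection{Formal preliminaries}

For $|\eta|<1$, define $T_\eta:\RR\to\RR$ by $T_\eta x=\eta+\sqrt{1-\eta^2}\,x$.

\begin{lemma}\label{lem:step}
Let $h$ be a measurable function on $\RR$.
\begin{enumerate}
\item[(a)] If $h$ is bounded, then as $\eta\to0$,
\[
\int h\circ T_\eta\,d\gamma_1=\int h\,d\gamma_1+\eta\int xh(x)\,d\gamma_1(x)+O(|\eta|^3).
\]
\item[(b)] There are universal constants $C,\eta_0>0$ such that if $h\ge0$ and $|\eta|\le\eta_0$, then
\[
\frac12\int\big(h\circ T_\eta+h\circ T_{-\eta}\big)\,d\gamma_1\le(1+C\eta^4)\int h\,d\gamma_1 .
\]
\end{enumerate}
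\end{lemma}

\begin{proof}
The function $G(y,\tau)=\E h(y+\sqrt\tau\,\zeta)$ in case (a) is smooth for $\tau>0$. It satisfies
$\partial_\tau G=\frac12\partial_y^2G$ and $\partial_yG(0,1)=\int xh\,d\gamma_1$. In the Taylor expansion of
$G(\eta,1-\eta^2)$ the coefficient of $\eta^2$ is $\frac12\partial_y^2G-\partial_\tau G=0$. This proves (a).

For (b), put $\tau=1-\eta^2$ and $w=\eta x/\tau$. The average of the laws of $T_\eta\zeta$ and
$T_{-\eta}\zeta$ has density
\[
\Big(\tau^{-1/2}e^{-\eta^2/(2\tau)}\Big)\cdot e^{-\tau w^2/2}\cosh w
\]
with respect to $\gamma_1$. The first factor is at most $1$, because $\log(1/\tau)\le1/\tau-1=\eta^2/\tau$.
There is a universal $c>0$ with $\log\cosh w\le w^2/2-c\min(w^2,w^4)$ for all $w$. So the logarithm of the
second factor is at most $\eta^2w^2/2-c\min(w^2,w^4)$. When $\eta^2\le2c$, this is at most $\eta^4/(16c)$.
\end{proof}

Let $\cS$ be the set of functions $g:\RR\to\RR$ such that $g(x)+\frac\beta2x^2$ is convex. Membership in $\cS$ is a local
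property, and $\cS$ is closed under maxima of two functions. Each $g\in\cS$ is continuous, has one-sided derivatives
$g'_-\le g'_+$, and lies above its tangent parabolas:
\begin{equation}\label{eq:tangent}
g(x)\ge g(x_0)+p(x-x_0)-\tfrac\beta2(x-x_0)^2\qquad\text{whenever }g'_-(x_0)\le p\le g'_+(x_0).
\end{equation}
Let $q$ be the right-hand side of \eqref{eq:tangent}. Then $e^q\varphi$ is a multiple of a Gaussian density of
variance $\sigma^2$, so its integral is $\sigma\sqrt{2\pi}$ times its maximum. This gives a pointwise bound,
which also appears in \cite{GMRS19}:
\begin{equation}\label{eq:pointwise}
\int e^g\,d\gamma_1\ge\sigma\,e^{g(x_0)-x_0^2/2}\qquad\text{for all }g\in\cS,\ x_0\in\RR .
\end{equation}

\subsection{Proof of the needle lemma}

\begin{proof}[Proof of Lemma~\ref{lem:needle}]
Choose a continuous $\chi$ with $0\le\chi\le\1_O$ and $Q_0:=\int\chi\,d\gamma_n\ge\gamma_n(O)-\delta/2$.
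For $a\in\RR^n$ and an $n\times n$ matrix $S$ of operator norm at most $1$, set
\[
P(a,S)=\E f(a+SZ)\in[0,\infty],\qquad Q(a,S)=\E\chi(a+SZ),\qquad Z\sim\gamma_n .
\]
Take $\theta=\delta/(2n)$ and $K=4(\|f\|_1+\delta)/\delta^2$, and consider
\[
H(a,S)=P(a,S)+K\big(Q(a,S)-Q_0\big)^2+\theta\big(\|a\|^2+2\|S\|_{\mathrm{HS}}^2\big).
\]
The function $Q$ is continuous, and $P$ is lower semicontinuous by Fatou's lemma. Hence $H$ has compact
sublevel sets and attains its minimum at some $(a,S)$. Since $H(a,S)\le H(0,\Id)=\|f\|_1+\delta$, we have
\[
P(a,S)\le\|f\|_1+\delta\qquad\text{and}\qquad|Q(a,S)-Q_0|\le\delta/2 .
\]
If $S$ has rank at most one, then $SZ$ has the law of $\zeta u$ for some $u$ with $\|u\|\le1$, and the lemma follows.

Suppose that the rank of $S$ is at least two. Then there is a unit vector $e\in(\ker S)^\perp$ with
\begin{equation}\label{eq:balanced}
\E\big[\langle Z,e\rangle\,\chi(a+SZ)\big]=0 .
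\end{equation}
Let $a_\eta=a+\eta Se$, and let $S_\eta$ agree with $S$ on $e^\perp$ and send $e$ to $\sqrt{1-\eta^2}\,Se$.
The operator norm of $S_\eta$ is at most $1$. Moreover, $a_\eta+S_\eta Z$ is obtained from $a+SZ$ by applying
$T_\eta$ to the coordinate $\langle Z,e\rangle$. Integrate out the other coordinates and apply
Lemma~\ref{lem:step}. In view of \eqref{eq:balanced}, we get
\[
Q(a_{\pm\eta},S_{\pm\eta})=Q(a,S)+O(|\eta|^3),\qquad
\frac12\sum_\pm P(a_{\pm\eta},S_{\pm\eta})\le P(a,S)+O(\eta^4).
\]
We also have
\[
\frac12\sum_\pm\|a_{\pm\eta}\|^2=\|a\|^2+\eta^2\|Se\|^2,\qquad
\|S_{\pm\eta}\|_{\mathrm{HS}}^2=\|S\|_{\mathrm{HS}}^2-\eta^2\|Se\|^2 .
\]
Therefore
\[
\frac12\sum_\pm H(a_{\pm\eta},S_{\pm\eta})\le H(a,S)-\theta\eta^2\|Se\|^2+O(|\eta|^3).
\]
Since $Se\ne0$, this contradicts minimality when $\eta$ is small.
\end{proof}

\begin{remark}
Lemma~\ref{lem:needle} and \eqref{eq:pointwise} already give a short proof of the theorems of Eldan--Lee and Lehec.
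On the line, \eqref{eq:pointwise} confines $\{f\ge\alpha\|f\|_1\}$ to $\{x^2\ge2\log(\sigma\alpha)\}$.
The argument below then yields \eqref{eq:cor1} in every dimension, with an extra factor of $2$.
\end{remark}

\subsection{Proof of the Main Theorem}

The one-dimensional case is the following lemma. We prove it in Section~\ref{sec:line}.

\begin{lemma}\label{lem:line}
Every $g\in\cS$ satisfies $\int e^g\,d\gamma_1\ge J_\beta\big(\gamma_1(g\ge0)\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rescale $f$ so that $\|f\|_1=1/\alpha$, and let $v=\gamma_n(f\ge1)$. We must show that $J_\beta(v)\le1/\alpha$,
and we may assume that $v>0$. Fix $\theta\in(0,1)$ and $\delta\in(0,v)$. Apply Lemma~\ref{lem:needle} with
$O=\{f>\theta\}$, and put $g(x)=\log\big(f(a+xu)/\theta\big)$ for $x\in\RR$. Since $\|u\|\le1$, we have $g\in\cS$.
By Lemma~\ref{lem:line},
\[
\frac{1/\alpha+\delta}{\theta}\ge\int e^g\,d\gamma_1\ge J_\beta\big(\gamma_1(g\ge0)\big)\ge J_\beta(v-\delta).
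\]
Letting $\delta\to0$ and $\theta\to1$ proves \eqref{eq:main}.

For the function $f(x)=f_{r,b}(x_1)$ in the statement, $\|f\|_1=J_\beta(\Pb(r))=1/\alpha$.
Hence $\{f\ge\alpha\|f\|_1\}=\{x_1\ge r\}$, and equality holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
Applying \eqref{eq:pointwise} to $g=\log f_{r,b}$ at $x_0=r$ gives $J_\beta(\Pb(r))\ge\sigma e^{-r^2/2}$.
For $s=\sqrt{2\log(\sigma\alpha)}$ this reads $J_\beta(\Pb(s))\ge1/\alpha$, so \eqref{eq:cor1} follows from \eqref{eq:main}.

Let $L=\log\alpha$. If $1+\beta\ge4L$, then \eqref{eq:cor2} follows from Markov's inequality. Otherwise
\[
2L-\log(1+\beta)>2L-\log(4L)\ge\max\{1-\log2,\ L+1-\log4\}.
\]
So $s$ is well defined and $s^2+\frac12\ge L$. Komatsu's inequality \cite[p.~17]{IM} states that
$\Pb(s)\le2\varphi(s)/(s+\sqrt{s^2+2})$ for $s\ge0$. Hence
\[
\Pb(s)\le\frac{\varphi(s)}{\sqrt{s^2+1/2}}\le\frac{1}{\sqrt{2\pi}\,\sigma\alpha\sqrt L}\,,
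\]
which implies \eqref{eq:cor2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ou}]
Put $\beta=1/(e^{2t}-1)$. Since $\|U_tf\|_1=\|f\|_1$ for $f\ge0$, both upper bounds follow from
Lemma~\ref{lem:hessian} and Corollary~\ref{cor:simple}.

Considering functions of one coordinate shows that $\Psi_{t,n}\ge\Psi_{t,1}$. For the converse, take a Borel function $f\ge0$ on $\RR^n$
with $\|f\|_1=1$, and let $\delta>0$. Apply Lemma~\ref{lem:needle} to the continuous function $U_tf$ and the set
$O=\{U_tf>(1+\delta)\alpha\}$. With the resulting $a$ and $u$, define
\[
f_1(x)=\E f\big(e^{-t}a+xu+\sigma(\Id-uu^{\top})^{1/2}Z\big),\qquad x\in\RR .
\]
For independent $\zeta$ and $Z$, the vector $\zeta u+(\Id-uu^\top)^{1/2}Z$ has law $\gamma_n$.
Therefore $U_tf_1(x)=U_tf(a+xu)$, and so $0<\|f_1\|_1=\|U_tf_1\|_1\le1+\delta$. It follows that
\[
\Psi_{t,1}(\alpha)\ge\gamma_1\big(U_tf_1>(1+\delta)\alpha\big)\ge\gamma_n\big(U_tf>(1+\delta)\alpha\big)-\delta .
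\]
Letting $\delta\to0$ gives $\Psi_{t,1}\ge\Psi_{t,n}$.

For the lower bound in (ii), let $n=1$ and $s=\sqrt{2\log(\sigma\alpha)}$. Choose probability measures
$f_j\,d\gamma_1$ converging weakly to the Dirac mass at $e^ts$. By Mehler's formula \eqref{eq:mehler},
\[
U_tf_j(x)\longrightarrow\frac1\sigma\exp\Big(\frac{x^2}2-\frac{(x-s)^2}{2\sigma^2}\Big)
=\alpha\exp\Big(s(x-s)-\frac\beta2(x-s)^2\Big).
\]
The limit exceeds $\alpha$ on $(s,\kappa s)$, where $\kappa=1+2/\beta=2e^{2t}-1$. By Fatou's lemma,
$\Psi_{t,1}(\alpha)\ge\Pb(s)-\Pb(\kappa s)$. Finally, $e^{x^2/2}\Pb(x)$ is decreasing, so
$\Pb(\kappa s)\le(\sigma\alpha)^{-(\kappa^2-1)}\Pb(s)$, and $\kappa^2-1=4e^{2t}(e^{2t}-1)$.
\end{proof}

\section{The extremal problem on the line}\label{sec:line}

It remains to prove Lemma~\ref{lem:line}. For $h\in\cS$, write
\[
F(h)=\int e^h\,d\gamma_1,\qquad N(h)=\gamma_1(h\ge0),\qquad B(h)=\int_{\{h\ge0\}}x\,d\gamma_1(x),
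\]
and put $\cE(h)=F(h)-J_\beta(N(h))$. Throughout this section we assume, aiming at a contradiction, that
$\inf_{\cS}\cE<0$. Section~\ref{sec:min} produces a minimizer. Section~\ref{sec:perturb} shows that its
level set is a bounded interval that is not symmetric about the origin. Section~\ref{sec:interval} shows that this is impossible.

\subsection{The minimizer}\label{sec:min}

\begin{lemma}\label{lem:exist}
The infimum of $\cE$ is attained at some $g\in\cS$, and $0<N(g)<1$.
\end{lemma}

\begin{proof}
Take a minimizing sequence $g_j$ with $\sup_j\cE(g_j)<0$. Then $F(g_j)\le1$ and $\inf_jN(g_j)>0$.
By \eqref{eq:pointwise}, the $g_j$ are locally uniformly bounded above. Since $\inf_jN(g_j)>0$, there is a bounded
sequence $x_j$ with $g_j(x_j)\ge0$. The convex functions $g_j+\frac\beta2x^2$ are therefore locally uniformly
bounded. After passing to a subsequence, $g_j$ converges locally uniformly to some $g\in\cS$.

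Fatou's lemma gives $F(g)\le\liminf F(g_j)$ and $N(g)\ge\limsup N(g_j)$. Since $J_\beta$ is continuous and
increasing, $g$ is a minimizer. Finally, $N(g)\le F(g)<J_\beta(N(g))$ excludes the values $N(g)=0$ and $N(g)=1$.
\end{proof}

We fix this $g$ from now on, and we set $A=\{g\ge0\}$ and $\lambda=J_\beta'(N(g))>0$.

\subsection{Stretching and cutting}\label{sec:perturb}

Let $h\in\cS$ satisfy $F(h)<\infty$. Let $\psi\ge0$ be a nonzero smooth function with compact support in
$\{h<0\}$, scaled so that $\psi''\le\beta$. Define
\[
h^\eta=(h-\eta^2\psi)\circ T_\eta .
\]

\begin{lemma}\label{lem:stretch}
There is $c=c(h,\psi)>0$ such that for all small $|\eta|$, we have $h^\eta\in\cS$ and
\[
N(h^\eta)=N(h)+\eta B(h)+O(|\eta|^3),\qquad
\tfrac12\big(F(h^\eta)+F(h^{-\eta})\big)\le F(h)-c\eta^2 .
\]
\end{lemma}

\begin{proof}
In the sense of distributions, $(h^\eta)''\ge-\beta(1+\eta^2)(1-\eta^2)\ge-\beta$. Thus $h^\eta\in\cS$.
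Since $\{h-\eta^2\psi\ge0\}=\{h\ge0\}$, the first estimate is Lemma~\ref{lem:step}(a) applied to $\1_{\{h\ge0\}}$.
For the second, note that
\[
\int e^{h-\eta^2\psi}\,d\gamma_1=F(h)-\eta^2\int\psi e^h\,d\gamma_1+O(\eta^4),
\]
and apply Lemma~\ref{lem:step}(b) to $e^{h-\eta^2\psi}$.
\end{proof}

\begin{corollary}\label{cor:bary}
$B(g)\ne0$.
\end{corollary}

\begin{proof}
The open set $\{g<0\}$ is nonempty, so Lemma~\ref{lem:stretch} applies to $g$. If $B(g)=0$, it gives
$\frac12(\cE(g^\eta)+\cE(g^{-\eta}))\le\cE(g)-c\eta^2+O(|\eta|^3)$, contradicting minimality.
\end{proof}

Next we move two parts of $g$ against each other. This is the usual way of proving connectedness in
isoperimetric problems; see, for example, \cite{RCBM08}.

\begin{lemma}\label{lem:valley}
There is no point $k$ at which $g$ has a local minimum (strict or not) and such that $g$ takes negative values
both on $(-\infty,k)$ and on $(k,\infty)$.
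\end{lemma}

\begin{proof}
Suppose that $k$ is such a point. Put $g_1(x)=g(\min(x,k))$ and $g_2(x)=g(\max(x,k))$. Both lie in $\cS$,
because $g'_-(k)\le0\le g'_+(k)$. Moreover,
\begin{equation}\label{eq:split}
F(g)=F(g_1)+F(g_2)-e^{g(k)},\qquad N(g)=N(g_1)+N(g_2)-\1_{\{g(k)\ge0\}} .
\end{equation}
Choose functions $\psi_1,\psi_2$ as above, supported in $\{g<0\}\cap(-\infty,k)$ and in
$\{g<0\}\cap(k,\infty)$ respectively. Choose $(\xi_1,\xi_2)\ne(0,0)$ with $\xi_1B(g_1)+\xi_2B(g_2)=0$.
For small $|\e|$, let $h_i=g_i^{\e\xi_i}$, formed with $\psi_i$.

We now glue $h_1$ to $h_2$. Fix $d>0$ so small that on $[k-2d,k+2d]$ we have $g\ge g(k)$ and $\psi_1=\psi_2=0$,
and also $g<0$ if $g(k)<0$. When $|\e|$ is small enough, the following hold:
\begin{itemize}
\item $h_1=g(k)$ on $[k+d/2,\infty)$, and $h_2=g(k)$ on $(-\infty,k-d/2]$;
\item on $[k-d,k+d]$, both $h_1$ and $h_2$ are at least $g(k)$, and both are negative if $g(k)<0$.
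\end{itemize}
Hence the definition
\[
G_\e=\begin{cases}h_1&\text{on }(-\infty,k-d/2],\\ \max(h_1,h_2)&\text{on }[k-d,k+d],\\ h_2&\text{on }[k+d/2,\infty)\end{cases}
\]
is consistent on the overlaps, and $G_\e\in\cS$ by locality. On each of the three regions, the same two properties give
\[
e^{G_\e}\le e^{h_1}+e^{h_2}-e^{g(k)},\qquad
\1_{\{G_\e\ge0\}}=\1_{\{h_1\ge0\}}+\1_{\{h_2\ge0\}}-\1_{\{g(k)\ge0\}} .
\]
Integrate these relations, and use \eqref{eq:split}, Lemma~\ref{lem:stretch} and the choice of $(\xi_1,\xi_2)$.
For some $c>0$, we obtain
\[
N(G_{\pm\e})=N(g)+O(|\e|^3),\qquad\tfrac12\big(F(G_\e)+F(G_{-\e})\big)\le F(g)-c\e^2 .
\]
So for small $\e\neq0$, one of $\cE(G_\e)$ and $\cE(G_{-\e})$ is less than $\cE(g)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:shape}
We have $A=[r_1,r_2]$ for some real $r_1<r_2$ with $r_1+r_2\ne0$, and $g>0$ on $(r_1,r_2)$.
\end{lemma}

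\begin{proof}
Suppose that $g$ is negative somewhere between two points of $A$. Its minimum between these points is then attained
at an interior point $k$ with $g(k)<0$, which Lemma~\ref{lem:valley} forbids. So $A$ is a closed interval, and
$0<\gamma_1(A)<1$.

Suppose that $A=[r,\infty)$. Then $g(r)=0$ and $p=g'_+(r)\ge0$. Put $b=r+2p/\beta$. By \eqref{eq:tangent} we have
$e^g\ge f_{r,b}$ on $(-\infty,b]$. The same holds on $[b,\infty)$, because this half-line lies in $A$. Thus
$F(g)\ge J_\beta(\Pb(r))$, which contradicts $\cE(g)<0$. A left half-line is excluded by reflection.

Hence $A=[r_1,r_2]$ is bounded. A zero of $g$ in $(r_1,r_2)$ would be a local minimum of the kind forbidden by
Lemma~\ref{lem:valley}. Finally, $B(g)=\varphi(r_1)-\varphi(r_2)$, so Corollary~\ref{cor:bary} gives $r_1+r_2\neq0$.
\end{proof}

\subsection{Bounded intervals are not extremal}\label{sec:interval}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
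We first determine the form of $g$. We have $g(r_1)=g(r_2)=0$. Let $a_1=g'_+(r_1)\ge0$ and $a_2=-g'_-(r_2)\ge0$.
By \eqref{eq:tangent}, $g$ lies above
\[
q_1(x)=a_1(x-r_1)-\tfrac\beta2(x-r_1)^2\qquad\text{and}\qquad q_2(x)=a_2(r_2-x)-\tfrac\beta2(r_2-x)^2 .
\]
Let $\tilde g$ equal $\max(q_1,q_2,0)$ on $A$ and $\max(q_1,q_2)$ off $A$. Near $r_1$ this function is the maximum of
$q_2$ and $\log f_{r_1,r_1+2a_1/\beta}$, and the situation near $r_2$ is symmetric. Therefore $\tilde g\in\cS$.
Since $\tilde g\le g$ and $\{\tilde g\ge0\}=A$, minimality forces $\tilde g=g$. As $g>0$ on $(r_1,r_2)$, we conclude that
$g=\max(q_1,q_2)$ on $\RR$.

Put $q_0(x)=\frac\beta2(x-r_1)(r_2-x)$ and $d_i=\frac\beta2(r_2-r_1)-a_i$. Then
\[
q_1=q_0-d_1(x-r_1),\qquad q_2=q_0-d_2(r_2-x).
\]
The inequalities $q_1(r_2)\le0$ and $q_2(r_1)\le0$ show that $d_1,d_2\ge0$. If one of the $d_i$ vanishes, then $g=q_0$ on $A$,
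and so the other vanishes too, by the definition of $a_1$ and $a_2$. This leaves two cases.

\medskip\noindent
{\bf Case 1: $d_1=d_2=0$.}
Here $g=q_0$ and $a_1=a_2=:a>0$. Let $\psi$ be convex and Lipschitz. For small $\e>0$, we have $g+\e\psi\in\cS$, and
$\{g+\e\psi\ge0\}$ is an interval with endpoints
\[
r_1-\e\psi(r_1)/a+o(\e)\qquad\text{and}\qquad r_2+\e\psi(r_2)/a+o(\e).
\]
The right derivative of $\cE(g+\e\psi)$ at $\e=0$ is nonnegative, which means that
\begin{equation}\label{eq:cvx}
\int\psi e^g\,d\gamma_1\ge\frac\lambda a\big(\psi(r_1)\varphi(r_1)+\psi(r_2)\varphi(r_2)\big).
\end{equation}
Taking $\psi=\pm1$ gives $F(g)=\frac\lambda a(\varphi(r_1)+\varphi(r_2))$.

Let $y=(r_1+r_2)/2\ne0$, and consider the strictly convex function
\[
\omega(x)=\frac{\varphi(2y-x)}{\varphi(x)}=e^{2y(x-y)} .
\]
(This is the tilt that is extremal in the Kearns--Saul inequality for a biased coin \cite{KS98}.)
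Since $g$ is symmetric about $y$, we have $\int\omega e^g\,d\gamma_1=F(g)$. Also $\omega(r_1)\varphi(r_1)=\varphi(r_2)$ and
$\omega(r_2)\varphi(r_2)=\varphi(r_1)$. Let $\psi$ equal $\omega$ on $A$, and extend it outside $A$ by the tangent lines of $\omega$
at $r_1$ and $r_2$. Then $\psi$ is convex and Lipschitz, and $\psi<\omega$ off $A$. By \eqref{eq:cvx},
\[
F(g)>\int\psi e^g\,d\gamma_1\ge\frac\lambda a\big(\varphi(r_2)+\varphi(r_1)\big)=F(g),
\]
which is absurd.

\medskip\noindent
{\bf Case 2: $d_1,d_2>0$.}
The two parabolas cross at a single point $k=r_1+\ell_1=r_2-\ell_2$, where $\ell_1,\ell_2>0$ and
\begin{equation}\label{eq:cross}
d_1\ell_1=d_2\ell_2 .
\end{equation}
We have $g=q_1$ to the left of $k$ and $g=q_2$ to the right of $k$. Since $g>0$ on $(r_1,r_2)$, both $a_1$ and $a_2$ are positive.

Let $L$ be an affine function. Then $\max(q_1+\e L,q_2)\in\cS$ for $\e$ of either sign. Recall that $q_1(k)=q_2(k)>0$,
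$q_1(r_2)<0$ and $q_2(r_1)<0$. So for small $|\e|$, this function is nonnegative exactly on an interval of the form
$[\,r_1-\e L(r_1)/a_1+o(\e),\ r_2]$. The derivative of $\cE$ at $\e=0$ must vanish. This and the symmetric argument for $q_2$ give
\begin{equation}\label{eq:EL}
\int_{-\infty}^kL\,e^{q_1}\,d\gamma_1=\frac{\lambda L(r_1)\varphi(r_1)}{a_1},\qquad
\int_k^\infty L\,e^{q_2}\,d\gamma_1=\frac{\lambda L(r_2)\varphi(r_2)}{a_2}.
\end{equation}
Define
\[
W(\ell,p)=\int_{-\infty}^{\ell}e^{ps-s^2/(2\sigma^2)}\,ds,\qquad p_1=a_1-r_1,\qquad p_2=a_2+r_2 .
\]
Substitute $x=r_1+s$ in the first identity of \eqref{eq:EL} and $x=r_2-s$ in the second. The choices $L=1$ and $L=s$ then give
\begin{equation}\label{eq:W}
a_iW(\ell_i,p_i)=\lambda,\qquad\partial_pW(\ell_i,p_i)=0\qquad(i=1,2).
\end{equation}
The function $W$ is strictly convex in $p$, so $p_i$ is the unique minimizer of $W(\ell_i,\cdot)$.

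Suppose that $\ell_1>\ell_2$. Then
\[
W(\ell_1,p_1)>W(\ell_2,p_1)\ge W(\ell_2,p_2).
\]
At the same time, \eqref{eq:cross} gives $d_1<d_2$, that is, $a_1>a_2$. These two inequalities are incompatible with the first
equation in \eqref{eq:W}. The case $\ell_1<\ell_2$ is excluded in the same way. Hence $\ell_1=\ell_2$. Now $a_1=a_2$ by
\eqref{eq:cross}, and $p_1=p_2$ by uniqueness of the minimizer. This means that $r_1+r_2=0$, contradicting Lemma~\ref{lem:shape}.

\medskip
Both cases are impossible. Therefore $\inf_\cS\cE\ge0$, which is the assertion of the lemma.
\end{proof}

\appendix

\section{Proofs of Lemmas \ref{lem:profile} and \ref{lem:hessian}}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Let $\Lambda(r,b)=\int f_{r,b}\,d\gamma_1$. Since $f_{r,b}(b)=1$, no boundary terms appear in the first derivatives:
\[
\partial_b\Lambda=\frac\beta2\int_{-\infty}^b(x-r)f_{r,b}\,d\gamma_1,\qquad
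\partial_r\Lambda=-\frac\beta2\int_{-\infty}^b(b-x)f_{r,b}\,d\gamma_1<0 .
\]
For $b\ge r$ we also have
\[
\partial_b^2\Lambda=\frac{\beta^2}4\int_{-\infty}^b(x-r)^2f_{r,b}\,d\gamma_1+\frac\beta2(b-r)\varphi(b)>0 .
\]
So any zero of $\partial_b\Lambda$ with $b\ge r$ is the unique minimizer in \eqref{eq:J}.

Let $z,m,r,b$ be as in the statement. Since $-m=\E[\zeta\mid\zeta<z]<z$, we have $b-r=\sigma(z+m)>0$.
On $(-\infty,b]$, the function $f_{r,b}\varphi$ is proportional to a Gaussian density with variance $\sigma^2$ and mean
$\mu=\frac12\sigma^2\beta(r+b)$. From $r+b=(z-m)/\sigma$ we get $\mu=\frac12\sigma\beta(z-m)$. Thus $b=\mu+\sigma z$ and
$r=\mu-\sigma m$. Comparing values at $b$, we find
\[
f_{r,b}(x)\varphi(x)=\frac{\varphi(b)}{\varphi(z)}\,\varphi\Big(\frac{x-\mu}\sigma\Big),\qquad x\le b .
\]
On $(-\infty,b]$ this density has total mass $\sigma\varphi(b)/m$ and barycenter $\mu-\sigma m=r$. Hence
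$\partial_b\Lambda(r,b)=0$ and $\Lambda(r,b)=\Pb(b)+\sigma\varphi(b)/m$.

Since $m'=-m(z+m)<0$, we have $dr/dz>0$. Also $r\to\pm\infty$ as $z\to\pm\infty$. So $z\mapsto r$ is a diffeomorphism of $\RR$,
and $r\mapsto J_\beta(\Pb(r))$ is smooth with derivative $\partial_r\Lambda<0$. This shows that $J_\beta'>0$ on $(0,1)$. Finally,
\[
\Pb(r)\le J_\beta(\Pb(r))\le\Lambda(r,r)<1,
\]
and $\Lambda(r,r)\to0$ as $r\to\infty$ by dominated convergence. This gives continuity at $0$ and at $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hessian}]
With $\sigma^2=1-e^{-2t}$, Mehler's formula reads
\begin{equation}\label{eq:mehler}
U_tf(x)=\sigma^{-n}\int\exp\Big(\frac{\|x\|^2}2-\frac{\|x-e^{-t}y\|^2}{2\sigma^2}\Big)f(y)\,d\gamma_n(y).
\end{equation}
For each $x$ the kernel is positive and bounded in $y$, so $0<U_tf(x)<\infty$. Since $\sigma^{-2}=1+\beta$, the function
$e^{\beta\|x\|^2/2}U_tf(x)$ is the Laplace transform of a positive measure. It is therefore log-convex, by H\"older's inequality.
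\end{proof}

\end{document}
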